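\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pc}{\preccurlyeq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Pf}{\mathcal{P}^f}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\regi}{\mathrm{Reg}^{\infty}}
\newcommand{\wreg}{\omega\mathrm{Reg}}
\newcommand{\aut}{\mathrm{AutStr}}
\newcommand{\auti}{\mathrm{AutStr}^{\infty}}
\newcommand{\waut}{\omega\mathrm{AutStr}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MSOT}{\mathsf{MSOT}}
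\newcommand{\WFT}{\mathsf{2WFT}}
\newcommand{\Past}{\mathrm{Past}}
\newcommand{\Fut}{\mathrm{Fut}}

\title{Advice Strings and Two-Way Transducers:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Douéneau-Tabot proved that, for infinite words $\alpha$ and $\beta$, all structures automatic with advice $\alpha$ are automatic with advice $\beta$ exactly when an $\MSO$-transduction maps $\beta$ to $\alpha$, and exactly when a deterministic two-way transducer does. We give a short proof of this theorem, for all three variants of advice automatic structures, from textbook automata theory and Ramsey's theorem.

The main observation is that, on a fixed infinite word, the Hopcroft--Ullman construction can be run towards the infinite end: it fails at only finitely many positions. This replaces both the streaming string transducers and the lemma of Semenov in the original proof. We also shorten the arguments on powerset structures and on countable structures.
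\end{abstract}

\section{Introduction}

An infinite word can be measured by what finite automata are able to do when they read it as \emph{advice}, in parallel with their input. One natural task for such automata is to present a structure, by recognizing codes for its elements and its relations. Without advice this gives the automatic structures \cite{KN95,BG00}. With advice it gives a larger family, which includes $\langle\mathbb{Q},+\rangle$ \cite{KRSZ12,AGR17}.

Douéneau-Tabot \cite{DT18} compared infinite words by inclusion of the classes of structures they present. His main result is that this preorder is the same for the three usual kinds of presentation, and that it coincides with transformation by $\MSO$-transductions and by deterministic two-way transducers (Theorem~\ref{theo:main} below). The last equivalence concerns fixed words. For functions, two-way transducers need an $\omega$-regular lookahead to match the logic \cite{AFT12}.

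The proof in \cite{DT18} rests on four substantial results:
\begin{itemize}
\item the translation of $\MSO$-transductions into streaming string transducers \cite{AFT12}, which is followed by a two-way simulation of the registers and by the removal of a lookbehind;
\item a lemma of Semenov on monadic theories of infinite words (see \cite[Appendix~B]{DT18});
\item the theorem of Colcombet and Löding on powerset structures \cite{CL07}, whose proof is adapted to words in \cite[Appendix~C]{DT18};
\item the fact that finite codes suffice for countable structures \cite{KRB08,AGR17}.
\end{itemize}
Later work offers general tools for related questions. Carton, Douéneau-Tabot, Filiot and Winter \cite{CDFW23} remove \emph{finite} lookaheads from two-way transducers, uniformly in the infinite input. This is the main technical result of their paper, and they point out that the Hopcroft--Ullman construction does not apply in their setting. Gallot, Lhote and Nguyen \cite{GLN26} replace set variables by first-order variables over finite trees, through an analysis of growth rates. We know of no later simplification of the theorem of \cite{DT18} itself.

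\medskip
\noindent\textbf{Objectives and outline.}
We prove the whole theorem without assuming any of these results. Section~\ref{sec:follow} contains the main new step. Hopcroft and Ullman \cite{HU67} showed how a two-way automaton can undo a transition of a deterministic automaton, by an excursion which ends at the latest on the border of the input. Towards the right of an infinite word there is no border, and the excursion may last forever. We observe that the number of positions where this happens is at most the number of states. For a fixed word these positions can be stored in a table.

Section~\ref{sec:struct} relates the three kinds of presentation. For countable structures we follow Kaiser, Rubin and Bárány \cite{KRB08}, and replace the technical part of their proof by an uncountable chain of sets. The equivalence of the two kinds of finite codes comes directly from Section~\ref{sec:follow}.

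Section~\ref{sec:main} proves the theorem. To extract a transduction from a presentation, we keep the idea of \cite{CL07,DT18} of attaching each singleton of a powerset structure to a position of the advice. Where \cite{DT18} counts all the subsets of a grid, we splice two runs on a single subset, its diagonal. The transduction is then executed as it would be on a finite word \cite{EH01}, which Section~\ref{sec:follow} makes possible.

\section{Preliminaries}

\paragraph*{Words and languages}
Alphabets are finite. Positions are numbered from $0$, and $w[m:n]$ is the factor $w[m]\cdots w[n-1]$. Prefixes and suffixes are written $w[:n]$ and $w[n:]$. The convolution $u\otimes v$ writes $u$ and $v$ on parallel tracks, the shorter word being completed with a blank $\square$. We identify a tuple of blanks with a blank. Throughout, $\alpha\in\Gamma^\omega$ and $\beta\in\Delta^\omega$ are arbitrary.

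\begin{definition}
The classes $\reg[\beta]$, $\regi[\beta]$ and $\wreg[\beta]$ consist respectively of the languages
\[
\{w\in\Sigma^*\mid w\otimes\beta[:|w|]\in R\},\quad
\{w\in\Sigma^*\mid w\square^\omega\otimes\beta\in R\},\quad
\{w\in\Sigma^\omega\mid w\otimes\beta\in R\},
\]
where $R$ is regular in the first case and $\omega$-regular in the others. The first two classes are called \emph{terminating} and \emph{non-terminating}.
\end{definition}

\paragraph*{Structures and logic}
Signatures are finite and relational. The structure $\W^\beta$ is $\langle\N,<,(P_a)_{a\in\Delta}\rangle$, where $P_a$ is the set of positions of $\beta$ that carry $a$.

\begin{definition}
Let $\mathcal{C}$ be a class of languages. A \emph{$\mathcal{C}$-presentation} of a structure consists of a language $L\in\mathcal{C}$ of \emph{codes} and a map $\nu$ from $L$ onto the domain, such that for equality and for each relation $R$ of the structure, the language
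\[
\{w_1\otimes\cdots\otimes w_r\mid w_1,\dots,w_r\in L \text{ and } R(\nu(w_1),\dots,\nu(w_r))\}
\]
is in $\mathcal{C}$. It is \emph{injective} if $\nu$ is. We write $\aut[\beta]$, $\auti[\beta]$ and $\waut[\beta]$ for the classes of structures having a $\reg[\beta]$-, a $\regi[\beta]$- and an $\wreg[\beta]$-presentation.
\end{definition}

A relation between words and positions is \emph{$\beta$-definable} if a monadic second-order ($\MSO$) formula defines it in $\W^\beta$. Here an infinite word is represented by one set of positions per letter, and a finite word $w$ is treated as $w\square^\omega$.

\paragraph*{Classical tools}
We use Ramsey's theorem: every finite colouring of the pairs of integers is constant on the pairs of some infinite set. We also use the four facts below.

\begin{fact}[\cite{Buc62,Tho97}]\label{fact:buchi}
$\MSO$-formulas and Büchi automata define the same languages of infinite words, the values of free variables being marked on additional tracks.
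\end{fact}

Thus $\wreg[\beta]$ and $\regi[\beta]$ consist of the $\beta$-definable languages of infinite and of finite words.

\begin{fact}[\cite{Buc62}]\label{fact:monoid}
For every Büchi automaton there is a morphism $h$ from finite words to a finite monoid such that the acceptance of a product $u_0u_1\cdots$ of non-empty words depends only on the sequence $h(u_0),h(u_1),\dots$
\end{fact}

Indeed, let $h(u)$ record which pairs of states are joined by a path reading $u$, and which are joined by such a path through a final state.

\begin{fact}[\cite{She59}]\label{fact:twoway}
Two-way finite automata on finite words accept only regular languages.
\end{fact}

\begin{fact}\label{fact:select}
Every non-empty $\beta$-definable set of infinite words contains a word $w$ such that $\{w\}$ is $\beta$-definable.
\end{fact}

This is a weak form of the uniformization theorem \cite{Sie75}. Its short proof is recalled in Appendix~\ref{app:select}.

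\section{Following a run on a fixed word}\label{sec:follow}

We consider deterministic finite-state machines with a two-way head on the tape ${\vdash}\beta$, where $\vdash$ marks the left end. The information they will need about the prefixes and suffixes of $\beta$ always has the following form.

\begin{definition}
Let $(t_n)_{n\ge0}$ be a sequence in a finite set $T$. It is a \emph{forward run} on $\beta$ if there is $f:\Delta\times T\to T$ with $t_{n+1}=f(\beta[n],t_n)$ for all $n$. It is a \emph{backward run} if there is such an $f$ with $t_n=f(\beta[n],t_{n+1})$ for all $n$.
\end{definition}

The forward case of the next lemma, with its search and return phases, is the construction of \cite{HU67}. What we add is the termination argument for backward runs.

\begin{lemma}\label{lem:follow}
Let $(t_n)$ be a forward or a backward run on $\beta$. There is a deterministic finite-state two-way procedure with the following property. When started on position $n$ of $\beta$ with $t_n$ in memory, and given a direction $d=\pm1$ with $n+d\ge0$, it halts on position $n+d$ with $t_{n+d}$ in memory.
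\end{lemma}

\begin{proof}
Make $\N\times T$ into a forest, whose \emph{level} $n$ is $\{n\}\times T$. For a forward run, the parent of $(n,t)$ is $(n+1,f(\beta[n],t))$. For a backward run, the parent of $(n+1,t)$ is $(n,f(\beta[n],t))$. In both cases the edges between levels $n$ and $n+1$ can be read from $\beta[n]$. The vertices $v_n=(n,t_n)$ form a path that meets every level, which we call the \emph{spine}.

Going from $v_n$ to its parent is an application of $f$. It remains to go from $v_n$ to its child on the spine, and we may assume that $v_n$ has at least two children. Give these children distinct colours, and let their descendants inherit them.

\emph{Search.} The machine moves to the level of the children, and then goes on in the same direction. It stores the colouring of the current level, from which it can compute that of the next one. It advances as long as the next level exists and shows at least two colours. When it stops, it knows the colour of the spine child. Either this is the only colour of the next level, or the run is forward and the machine is on level $0$, where it reads the colour of the fixed vertex $v_0$.

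\emph{Return.} The current level still shows at least two colours. The machine picks two of its vertices with different colours and repeatedly replaces both by their parents, moving its head accordingly. The two vertices remain distinct up to the level of the children, and then meet in $v_n$. Their first meeting therefore tells the machine that it is back on position $n$, and it steps to the spine child.

\emph{Termination.} Call $n$ \emph{exceptional} if the search from $v_n$ never stops. Then the run is backward, and some child of $v_n$ off the spine has descendants on all later levels. The subtrees obtained in this way from distinct exceptional positions are disjoint, since they leave the spine at distinct vertices. Any finite number of them meet a common level, and a level has $|T|$ vertices. Hence at most $|T|$ positions are exceptional.

Choose $N$ larger than all of them, and store $t_0,\dots,t_N$ in the finite control. Before a search, the machine looks for $\vdash$ by counting at most $N$ steps to the left, and comes back. If $n<N$, it has learnt $n$ and uses the table instead of searching.
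\end{proof}

Finitely many runs can be followed together: call their procedures one after the other, and move the head one cell back between two calls.

\begin{example}
Let $t_n=1$ if the letter $a$ occurs in $\beta[n:]$, and $t_n=0$ otherwise. This is a backward run. A search starts on each occurrence of $a$ and ends on the next one. The only exceptional position is the last occurrence of $a$, if there is one.
\end{example}

\section{Advice automatic structures}\label{sec:struct}

Clearly $\aut[\beta]\subseteq\auti[\beta]\subseteq\waut[\beta]$. We show in this section that the three classes have the same countable members.

\subsection{Finite and infinite encodings}

Two infinite words have \emph{the same tail} if they differ in finitely many positions. The next lemma is contained in \cite[Proposition~3.1]{KRB08}. The use of Ramsey's theorem, the shuffled words and the appeal to transitivity are taken from there. A chain of Dedekind cuts lets us skip the coarsening of the factorization and the construction of pairwise inequivalent words.

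\begin{lemma}\label{lem:tails}
Let $\approx$ be a $\beta$-definable equivalence on a set $L\subseteq\Sigma^\omega$, with countably many classes. There are finitely many words such that every class contains a word with the same tail as one of them.
\end{lemma}

\begin{proof}
Take a Büchi automaton that accepts $w\otimes w'\otimes\beta$ exactly when $w,w'\in L$ and $w\approx w'$. Let $h$ be its morphism to a finite monoid $M$ (Fact~\ref{fact:monoid}). If the lemma fails, we can successively choose $b_0,\dots,b_{|M|}\in L$ so that, for $i<j$, no word equivalent to $b_j$ has the same tail as $b_i$.

By Ramsey's theorem, there are positions $0<n_0<n_1<\cdots$ such that each value $e_{ij}=h((b_i\otimes b_j\otimes\beta)[n_k:n_l])$ is independent of $k<l$. The $e_{ij}$ are then idempotent. By the pigeonhole principle, fix $i<j$ with $e_{ii}=e_{jj}$. Call this element $e$, and let $e'=e_{ji}$.

For $X\subseteq\N$, let $w_X$ agree with $b_i$ on the blocks $[n_k:n_{k+1}]$ with $k\in X$, and with $b_j$ elsewhere. Let $X\subseteq Y$. The prefix of length $n_0$ of $w_X\otimes w_Y\otimes\beta$ does not depend on $X$ or $Y$, and its block number $k$ has image
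\[
e' \text{ if } k\in Y\setminus X,\qquad e \text{ otherwise.}
\]
For $X=Y$ these are the same images as for $b_j\otimes b_j\otimes\beta$, so every $w_X$ belongs to $L$.

Write $X\ll Y$ if $X\subseteq Y$ and $Y\setminus X$ is infinite, has infinite complement, and does not contain $0$. For such a pair, merging adjacent blocks with equal images gives the sequence $e,e',e,e',\dots$ (if $e=e'$, no merging is needed). So $w_X\approx w_Y$ holds for all pairs $X\ll Y$, or for none.

It holds for at least one. Index the rationals by the set $O$ of odd natural numbers, and for a real $r$ let $X_r$ be the set of indices of the rationals below $r$. Then $X_r\ll X_s$ whenever $r<s$. As there are only countably many classes, $w_{X_r}\approx w_{X_s}$ for some $r<s$.

Finally $\emptyset\ll O\ll\N\setminus\{0\}$, hence $b_j=w_\emptyset\approx w_O\approx w_{\N\setminus\{0\}}$. The last word has the same tail as $b_i$, a contradiction.
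\end{proof}

\begin{proposition}[\cite{AGR17}]\label{prop:countable}
Every countable structure of $\waut[\beta]$ is in $\auti[\beta]$.
\end{proposition}

\begin{proof}
Let $(L,\nu)$ be an $\wreg[\beta]$-presentation, and apply Lemma~\ref{lem:tails} to the relation $\nu(w)=\nu(w')$ to get words $b_1,\dots,b_k$. The conclusion of the lemma is a $\beta$-definable property of $b_1\otimes\cdots\otimes b_k$. By Fact~\ref{fact:select} we may thus assume that each $b_j$ is $\beta$-definable.

Take $1,\dots,k$ as new letters, and let $D(uj)=u\,b_j[|u|:]$ for $u\in\Sigma^*$. The map $D$ is $\beta$-definable and its image contains a code of every element. Hence $(D^{-1}(L),\nu\circ D)$ is a $\regi[\beta]$-presentation.
\end{proof}

\subsection{Terminating encodings}

As in \cite{DT18}, we pad each code so that a terminating automaton sees enough of the advice. Lemma~\ref{lem:follow} tells us how much is enough.

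\begin{proposition}[\cite{DT18}]\label{prop:term}
$\aut[\beta]=\auti[\beta]$.
\end{proposition}

\begin{proof}
Take Büchi automata, with disjoint sets of states, for the languages of a $\regi[\beta]$-presentation $(L,\nu)$. Let $t_n$ be the set of their states from which $\square^\omega\otimes\beta[n:]$ is accepted. This is a backward run. A tuple of words of maximal length $n$ is accepted by one of the automata exactly when this automaton can reach $t_n$ on the first $n$ letters of its input.

Starting on position $0$, the procedure of Lemma~\ref{lem:follow} computes $t_n$ in $n$ calls. Let $g(n)>n$ be the length of the shortest prefix of $\beta$ containing all the positions visited meanwhile. With a new letter $\lozenge$, take as codes for $\nu(w)$ all the words $w\lozenge^{m-|w|}$ with $m\ge g(|w|)$.

Given a tuple of words and the prefix of $\beta$ of the same length, a two-way finite automaton proceeds as follows. For each component, it checks that it has the form $w\lozenge\cdots\lozenge$ with $w\in\Sigma^*$. It then calls the procedure repeatedly, from position $0$ to the first $\lozenge$, and rejects if the head ever passes the end of this component. This checks the padding and yields $t_{|w|}$. In particular it obtains $t_n$, where $n$ is the greatest of the lengths $|w|$. A subset construction on the first $n$ letters, reading $\lozenge$ as $\square$, now decides whether the unpadded tuple is accepted. By Fact~\ref{fact:twoway}, the new codes form a $\reg[\beta]$-presentation.
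\end{proof}

\section{Comparing advices through transductions}\label{sec:main}

We now define the two kinds of transformation, and relate them first to presentations and then to each other.

\begin{definition}
A $k$-copying \emph{$\MSO$-transduction} is a family of $\MSO$-formulas $\phi^a_i(x)$ and $\phi^<_{i,j}(x,y)$, for $a\in\Gamma$ and $1\le i,j\le k$. Evaluated in $\W^\beta$, it defines a structure whose elements are the pairs $(n,i)$ such that $\phi^a_i(n)$ holds for some $a$. In this structure $(n,i)\in P_a$ means $\phi^a_i(n)$, and $(n,i)<(m,j)$ means $\phi^<_{i,j}(n,m)$. We write $\alpha\pc_{\MSOT}\beta$ if some such structure is isomorphic to $\W^\alpha$.
\end{definition}

\begin{definition}
A \emph{two-way finite transducer} is a deterministic finite-state machine started at the left end of ${\vdash}\beta$. At each step, its state and the scanned symbol determine a new state, a move of one cell to the left or to the right, and an output in $\Gamma^*$. We write $\alpha\pc_{\WFT}\beta$ if the outputs of some such machine concatenate to $\alpha$.
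\end{definition}

\subsection{From presentations to $\MSO$-transductions}

The \emph{weak powerset structure} $\Pf(\W^\alpha)$ of \cite{CL07} has the finite subsets of $\N$ as elements. Its relations are inclusion, and the relations of $\W^\alpha$ carried over to singletons. Coding finite sets by their characteristic words shows that $\Pf(\W^\alpha)\in\auti[\alpha]$.

\begin{proposition}[\cite{CL07,DT18}]\label{prop:powerset}
If $\Pf(\W^\alpha)\in\auti[\beta]$, then $\alpha\pc_{\MSOT}\beta$.
\end{proposition}

\begin{proof}
Make the presentation injective by keeping only the length-lexicographically least code of each element, which is a $\beta$-definable condition. View codes as words of $\Sigma^*\square^\omega$. Let $Z$ be the set of codes of singletons, that is, of the elements that satisfy some $P_a$. Take two Büchi automata with advice $\beta$: one for $Z$, with set of states $Q$, and one for inclusion, with $K$ states. Call a set \emph{small} if it has at most $K$ elements.

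For $q\in Q$, let $U(n,q)$ be the set of words $u$ of length $n$ such that $u\otimes\beta[:n]$ can lead from an initial state to $q$. Let $V(n,q)$ be the set of infinite words $v$ such that $v\otimes\beta[n:]$ is accepted from $q$. Note that $U(n,q)V(n,q)\subseteq Z$.

\emph{One of $U(n,q)$ and $V(n,q)$ is small.} This is a fooling set argument, in the style of \cite{Bir92}. Suppose that $u_0,\dots,u_K$ are distinct in $U(n,q)$ and that $v_0,\dots,v_K$ are distinct in $V(n,q)$. By injectivity, the words $u_iv_j$ code pairwise distinct singletons. Let $w$ code the union of the singletons coded by $u_0v_0,\dots,u_Kv_K$. The inclusion automaton has an accepting run on each $u_iv_i\otimes w\otimes\beta$. Two of these runs, say for $i\neq j$, are in the same state after $n$ letters. Splicing them gives an accepting run on $u_iv_j\otimes w\otimes\beta$, contrary to the choice of $w$.

Now let $Z_n$ be the set of all $z\in Z$ such that $z[:n]$ lies in some small $U(n,p)$ and $z[n+1:]$ lies in some small $V(n+1,q)$. Then
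\[
|Z_n|\le k:=(K|Q|)^2(|\Sigma|+1).
\]

\emph{The sets $Z_n$ cover $Z$.} Let $q_0q_1\cdots$ be an accepting run for $z\in Z$, so that $z[:n]\in U(n,q_n)$ and $z[n:]\in V(n,q_n)$ for all $n$. If $z[n]=\square$, then $V(n+1,q_{n+1})=\{\square^\omega\}$, because only blanks follow a blank in a code. So there is a least $n\ge0$ for which $V(n+1,q_{n+1})$ is small. For this $n$, the set $U(n,q_n)$ is small too: either $n=0$ and it contains only the empty word, or $V(n,q_n)$ is not small. Hence $z\in Z_n$.

Give $z\in Z$ the \emph{name} $(n,i)$, where $n$ is least with $z\in Z_n$, and $i\le k$ is the lexicographic rank of $z$ in $Z_n$. Distinct words get distinct names. Membership in $U(n,q)$ and in $V(n,q)$ is $\beta$-definable with $n$ as a variable, and $\MSO$ can count words up to the constants $K$ and $k$. So for each $i$, the relation ``$z$ has name $(x,i)$'' is $\beta$-definable. Let $\phi^a_i(x)$ say that some word has name $(x,i)$ and codes an element of $P_a$. Let $\phi^<_{i,j}(x,y)$ say that the words named $(x,i)$ and $(y,j)$ code elements related by $<$. This transduction defines a copy of $\W^\alpha$.
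\end{proof}

\subsection{From $\MSO$-transductions to two-way transducers, and back}

With Lemma~\ref{lem:follow} at hand, the argument of Engelfriet and Hoogeboom for finite words \cite{EH01} applies to $\beta$.

\begin{proposition}[\cite{DT18}]\label{prop:wft}
The relations $\pc_{\MSOT}$ and $\pc_{\WFT}$ are equal.
\end{proposition}

\begin{proof}
Suppose that an $\MSO$-transduction maps $\beta$ to $\alpha$, and identify the positions of $\alpha$ with the corresponding pairs $(x,i)$. Let the formula $\sigma_{i,j}(x,y)$ say that $(x,i)$ and $(y,j)$ are consecutive positions of $\alpha$. Take Büchi automata, with disjoint sets of states, for the finitely many formulas
\[
\phi^a_i(x),\qquad \sigma_{i,j}(x,y),\qquad \exists y<x\ \sigma_{i,j}(x,y),\qquad \exists y>x\ \sigma_{i,j}(x,y).
\]
They read $\beta$ with marks for the free variables. Let $\Past_n$ be the set of states reachable from an initial state on the unmarked word $\beta[:n]$, and $\Fut_n$ the set of states from which the unmarked word $\beta[n:]$ is accepted. We have:
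\begin{itemize}
\item[$(*)$] if all its free variables have values in $\{m,\dots,n\}$, one of these formulas holds exactly when its automaton has a path from $\Past_m$ to $\Fut_{n+1}$ on the marked factor $\beta[m:n+1]$.
\end{itemize}
The sequence $(\Past_n)$ is a forward run and $(\Fut_n)$ is a backward run. Our transducer starts with the constants $\Past_0$ and $\Fut_0$, and makes all its moves through Lemma~\ref{lem:follow}. On position $n$ it therefore knows $\Past_n$, and it gets $\Fut_{n+1}$ by one move right and one move left.

It first goes to the fixed pair that is the first position of $\alpha$, and then repeats the following. Standing on $x$ with $i$ in memory, it uses $(*)$ with $m=n=x$ to find the letter of $(x,i)$, which it outputs. In the same way it finds the index $j$ of the successor $(y,j)$ of $(x,i)$, and whether $y<x$, $y=x$ or $y>x$.

If $y\neq x$, it saves $\Past_x$ and $\Fut_{x+1}$ and walks towards $y$. On reaching a position $z$, it holds the set of pairs of states joined by a path on the factor between $x$ (included and marked) and $z$ (excluded). This set is updated by adding one letter at each move. Together with the letter $\beta[z]$, it suffices to evaluate $\sigma_{i,j}(x,z)$ by $(*)$. The test succeeds exactly when $z=y$, and the next round starts there with $j$ in memory. The output is $\alpha$.

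Conversely, suppose that a two-way transducer outputs $\alpha$ on $\beta$. If its run repeats a configuration, then $\alpha$ is ultimately periodic, so its letter predicates are $\MSO$-definable from $<$ alone. Otherwise, number the cells of ${\vdash}\beta$ by $\N$. The positions of $\alpha$ correspond bijectively to the triples $(n,q,l)$ such that the run visits cell $n$ in state $q$ and outputs at least $l\ge1$ letters at this step. They are ordered by reachability between configurations, and then by $l$. Reachability is $\beta$-definable, since a set of configurations is a finite tuple of subsets of $\N$, and closure under one step is expressible. We obtain an $\MSO$-transduction with one copy for each of the finitely many pairs $(q,l)$.
\end{proof}

\begin{remark}
The transducer built above visits arbitrarily large positions, so it never repeats a configuration and its head tends to infinity. The proposition thus also holds if this is required in the definition, as in \cite{CDFW23}.
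\end{remark}

\subsection{The characterization}

\begin{theorem}[\cite{DT18}]\label{theo:main}
For all infinite words $\alpha$ and $\beta$, these five statements are equivalent:
\begin{enumerate}
\item $\aut[\alpha]\subseteq\aut[\beta]$;
\item $\auti[\alpha]\subseteq\auti[\beta]$;
\item $\waut[\alpha]\subseteq\waut[\beta]$;
\item $\alpha\pc_{\MSOT}\beta$;
\item $\alpha\pc_{\WFT}\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:term} gives $1\Leftrightarrow2$, and Proposition~\ref{prop:wft} gives $4\Leftrightarrow5$. The structures of $\auti[\alpha]$ are countable members of $\waut[\alpha]$, so Proposition~\ref{prop:countable} gives $3\Rightarrow2$. Since $\Pf(\W^\alpha)\in\auti[\alpha]$, Proposition~\ref{prop:powerset} gives $2\Rightarrow4$.

For $4\Rightarrow3$, identify the positions of $\alpha$ with pairs $(n,i)$, $1\le i\le k$, through the transduction. Recode $w\in\Sigma^\omega$ on $k$ tracks: cell $n$ of track $i$ holds the letter of $w$ at position $(n,i)$, or a new filler letter if this pair is unused. The recoding is injective and its image is $\beta$-definable. It sends $\alpha$-definable relations to $\beta$-definable ones. To see this, replace in a formula each set variable by $k$ set variables ranging over used pairs, each first-order quantifier by $k$ cases, and the atomic formulas by those of the transduction. It therefore turns an $\wreg[\alpha]$-presentation into an $\wreg[\beta]$-presentation of the same structure.
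\end{proof}

\section{Conclusion and outlook}

\textbf{What the proof uses.} Table~\ref{tab:sum} compares the two proofs. A single lemma on forests of bounded width now handles the lookahead, the lookbehind and the passage to terminating automata.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step} & \textbf{In \cite{DT18}} & \textbf{Here}\\
\hline
$1\Leftrightarrow2$ & Semenov's lemma & Lemma~\ref{lem:follow}\\
\hline
$3\Rightarrow2$ & quoted from \cite{AGR17} & Lemma~\ref{lem:tails}\\
\hline
$2\Rightarrow4$ & \cite{CL07}, or three counting lemmas & one splice of two runs\\
\hline
$4\Rightarrow5$ & \cite{AFT12}, register simulation, lookbehind removal & Lemma~\ref{lem:follow} and a direct walk\\
\hline
\end{tabular}
\caption{The ingredients of Theorem~\ref{theo:main}}\label{tab:sum}
\end{table}

\noindent\textbf{The role of the fixed word.} The transducer of Proposition~\ref{prop:wft} depends on $\beta$ only through its starting pair and a finite table $\Fut_0,\dots,\Fut_N$. Some dependence is unavoidable, since transducers compute continuous functions and $\MSO$-transductions need not. In particular, our argument does not replace the uniform results of \cite{AFT12,CDFW23}. Nor does it cover the tree case of \cite{CL07}, and it would be interesting to know how much of that proof can be shortened in the same way.

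\begin{thebibliography}{CDFW23}

\bibitem[AGR17]{AGR17}
F.~Abu Zaid, E.~Grädel and F.~Reinhardt.
Advice automatic structures and uniformly automatic classes.
In \emph{CSL 2017}, LIPIcs 82, article 35.

\bibitem[AFT12]{AFT12}
R.~Alur, E.~Filiot and A.~Trivedi.
Regular transformations of infinite strings.
In \emph{LICS 2012}.

\bibitem[Bir92]{Bir92}
J.-C.~Birget.
Intersection and union of regular languages and state complexity.
\emph{Information Processing Letters} 43, 1992.

\bibitem[BG00]{BG00}
A.~Blumensath and E.~Grädel.
Automatic structures.
In \emph{LICS 2000}.

\bibitem[B\"uc62]{Buc62}
J.~R.~Büchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962.

\bibitem[CDFW23]{CDFW23}
O.~Carton, G.~Douéneau-Tabot, E.~Filiot and S.~Winter.
Deterministic regular functions of infinite words.
In \emph{ICALP 2023}, LIPIcs 261, article 121. arXiv:2302.06672.

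\bibitem[CL07]{CL07}
T.~Colcombet and C.~Löding.
Transforming structures by set interpretations.
\emph{Logical Methods in Computer Science} 3(2:4), 2007.

\bibitem[Dou18]{DT18}
G.~Douéneau-Tabot.
Comparing the power of advice strings: a notion of complexity for infinite words.
arXiv:1801.04908. Conference version: On the complexity of infinite advice strings, in \emph{ICALP 2018}, LIPIcs 107, article 122.

\bibitem[EH01]{EH01}
J.~Engelfriet and H.~J.~Hoogeboom.
MSO definable string transductions and two-way finite-state transducers.
\emph{ACM Transactions on Computational Logic} 2(2), 2001.

\bibitem[GLN26]{GLN26}
P.~Gallot, N.~Lhote and L.~T.~D.~Nguyen.
The structure of polynomial growth for tree automata/transducers and MSO set queries.
\emph{TheoretiCS}, article 20, 2026. arXiv:2501.10270.

\bibitem[HU67]{HU67}
J.~E.~Hopcroft and J.~D.~Ullman.
An approach to a unified theory of automata.
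\emph{Bell System Technical Journal} 46, 1967.

\bibitem[KRB08]{KRB08}
\L.~Kaiser, S.~Rubin and V.~Bárány.
Cardinality and counting quantifiers on omega-automatic structures.
In \emph{STACS 2008}, pages 385--396. arXiv:0802.2866.

\bibitem[KN95]{KN95}
B.~Khoussainov and A.~Nerode.
Automatic presentations of structures.
In \emph{Logic and Computational Complexity}, LNCS 960, 1995.

\bibitem[KRSZ12]{KRSZ12}
A.~Kruckman, S.~Rubin, J.~Sheridan and B.~Zax.
A Myhill--Nerode theorem for automata with advice.
In \emph{GandALF 2012}. arXiv:1210.2462.

\bibitem[She59]{She59}
J.~C.~Shepherdson.
The reduction of two-way automata to one-way automata.
\emph{IBM Journal of Research and Development} 3, 1959.

\bibitem[Sie75]{Sie75}
D.~Siefkes.
The recursive sets in certain monadic second order fragments of arithmetic.
\emph{Archiv für mathematische Logik und Grundlagenforschung} 17, 1975.

\bibitem[Tho97]{Tho97}
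W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume 3, Springer, 1997.

\end{thebibliography}

\appendix

\section{Proof of Fact~\ref{fact:select}}\label{app:select}

The argument is standard. Take a Büchi automaton that accepts the given set with advice $\beta$, and view its runs as words over its ordered set of transitions. Call a finite run \emph{good} if it ends in a final state and is a prefix of an accepting run with advice $\beta$. Let $\rho_0$ be empty, and let $\rho_{i+1}$ be the length-lexicographically least good proper extension of $\rho_i$. These runs exist because the set is non-empty, and their limit $\rho$ is accepting.

Let $X=\{|\rho_i| \mid i\ge0\}$. Then $(\rho,X)$ is the only pair such that $X$ is infinite, $0\in X$, and for all consecutive $m<n$ in $X$, the run $\rho[:n]$ is the least good proper extension of $\rho[:m]$. This condition is $\beta$-definable, and hence so is the word read by $\rho$. \qed

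\end{document}
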